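\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\setof}[2]{\left\{#1 \,:\, #2 \right\}}
\newcommand{\given}{\,|\,}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A martingale proof of the scaling limit of the prudent walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beffara, Friedli and Velenik expressing the scaling limit of the kinetic prudent walk on $\bbZ^2$ through the times that a Brownian motion spends above and below $0$. The site just ahead of the walker, projected on the side of the bounding rectangle along which it moves, performs a martingale with bounded increments. This martingale shows that the walk settles at one corner, and embedding it in a Brownian motion yields the limit. The approximation obtained holds almost surely.
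\end{abstract}

\maketitle

\section{Introduction and statement of the result}
The prudent walk is a growing self-avoiding path that never steps towards its own past. It goes back to Turban and Debierre~\cite{TD}, and its scaling limit on the square lattice was found by Beffara, Friedli and Velenik~\cite{BFV}. The uniform measure on prudent paths of a given length is a different model, for which we refer to~\cite{BM,PST} in the plane and to~\cite{HTT} in high dimensions. This note is about the kinetic model, and its purpose is to give a short and self-contained proof of the main theorem of~\cite{BFV}.

\medskip
Write $\vec e_1=(1,0)$ and $\vec e_2=(0,1)$. The walk $\gamma_\cdot$ starts from $\gamma_0=(0,0)$. At time $t$, a direction $\vec e\in\{\pm\vec e_1,\pm\vec e_2\}$ is \emph{allowed} when none of the sites $\gamma_t+k\vec e$, $k\geq1$, has been visited, and the next step is uniform among the allowed directions. For a standard one-dimensional Brownian motion $B$, set
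\[
\theta^+(r):=\int_0^r\ind{B(v)\geq0}\dd v,\qquad \theta^-(r):=\int_0^r\ind{B(v)<0}\dd v.
\]

\begin{theorem}\label{thm_main}
Let $B$ be a Brownian motion and let $\sigma_1,\sigma_2$ be uniform on $\{-1,1\}$, all three being independent. On an extension of their probability space there is a prudent walk $\gamma_\cdot$ such that, almost surely, as $t\to\infty$,
\begin{equation}\label{eq:main}
\gamma_t=\sigma_1\theta^+(\tfrac37t)\,\vec e_1+\sigma_2\theta^-(\tfrac37t)\,\vec e_2+o(t).
\end{equation}
Consequently, if $W(v):=B(tv)/\sqrt t$ and
\[
Z^{\sigma_1,\sigma_2}_u:=\int_0^{3u/7}\bigl(\sigma_1\ind{W(v)\geq0}\,\vec e_1+\sigma_2\ind{W(v)<0}\,\vec e_2\bigr)\dd v,\qquad u\in[0,1],
\]
then, almost surely and therefore in probability,
\begin{equation}\label{eq:BFV}
\lim_{t\to\infty}\ \sup_{0\leq s\leq t}\bigl\|\tfrac1t\gamma_s-Z^{\sigma_1,\sigma_2}_{s/t}\bigr\|_2=0.
\end{equation}
\end{theorem}

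Two comments relate this statement to the original one.
\begin{itemize}
\item Theorem~1 of~\cite{BFV} is the convergence in probability in~\eqref{eq:BFV}. There too, $W$ is the rescaled Brownian motion $B(t\,\cdot)/\sqrt t$, as specified at the end of the proof. Some dependence on $t$ is unavoidable: otherwise one would get $Z_u=uZ_1$, and $W$ could not change sign on $[0,3/7]$. To keep $W$ fixed and let the walk depend on $t$ instead, apply the theorem to $B=\sqrt t\,W(\cdot/t)$.
\item By~\eqref{eq:main}, $\|\gamma_t\|_1/t\to3/7$ almost surely. This is stated in~\cite{BFV} as a remark.
\end{itemize}

\medskip
The only earlier proof that we know of is the one in~\cite{BFV}. It encodes the excursions of $\gamma_\cdot$ by a random walk with geometric jumps, couples $\gamma_\cdot$ by truncation to a walk around an infinite corner, and corrects the random walk for its overshoots. It relies on tail estimates for ladder times, the local limit theorem and the Koml\'os--Major--Tusn\'ady coupling~\cite{KMT}. None of this is needed below. We work with $\gamma_\cdot$ itself, one step at a time, and use a single observation: along the side of the bounding rectangle on which the walker moves, the coordinate of $2\gamma_t-\gamma_{t-1}$ is a martingale.

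\medskip
Besides optional stopping, the Doob--Kolmogorov inequality and the strong Markov property, we use the following textbook facts (see~\cite{Durrett} and \cite[Theorem~2.18]{HH}).
\begin{itemize}
\item[(F1)] A martingale $M_t$ whose increments are bounded in $L^2$ satisfies $M_t=o(t)$ almost surely. Likewise, $B(r)=o(r)$ almost surely.
\item[(F2)] If a stopping time $\rho$ is at most the exit time of $B$ from $(-1,1)$, then $E(B(\rho))=0$, $E(\rho)=E(B(\rho)^2)$ and $E(\rho^2)\leq5/3$.
\end{itemize}

\medskip
Several ideas are taken from~\cite{BFV}: the decomposition into excursions, the matching of their two orientations with the two signs of $B$, and the plan of excluding crossings by a gambler's ruin estimate and superlinear growth of the sides. The form of the limit is credited there to B.~T\'oth. Lemma~\ref{lem:rule} is well known; see for instance~\cite[Section~1]{PST}. Correcting a process by a bounded term to get a martingale is a classical device~\cite{Gordin}. The embedding of Section~\ref{sec:limit} is that of Skorokhod~\cite{Skorokhod}, applied to a martingale as in Strassen~\cite{Strassen}, with the stopping rule of Dubins~\cite{Dubins}.

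\section{Excursions}
Let $\delta_t:=\gamma_t-\gamma_{t-1}$, let $\calF_t:=\sigma(\gamma_0,\dots,\gamma_t)$, and let $\calR_t$ be the smallest rectangle of sites containing $\gamma_0,\dots,\gamma_t$. We call $t\geq1$ a \emph{growth time} if $\gamma_t\notin\calR_{t-1}$.

\begin{lemma}\label{lem:rule}
Let $t\geq1$, let $s$ be the last growth time with $s\leq t$, and let $\nu:=\delta_s$. Then $\gamma_t$ lies on the side of $\calR_t$ with outer normal $\nu$. If $t=s$, the allowed directions are $\nu$ and the two directions orthogonal to it. If $t>s$, then $\delta_t\perp\nu$ and the allowed directions are $\nu$ and $\delta_t$.
\end{lemma}
\begin{proof}
The rectangle $\calR_t=\calR_s$ consists of $\calR_{s-1}$ and a new side $L$ with outer normal $\nu$, which the walk first enters at time $s$. Every row and every column of $\calR_{s-1}$ contains a visited site, so $-\nu$ is forbidden from every site of $L$. The direction $\nu$ is allowed, but taking it creates a growth time. Hence the walk stays in $L$ from time $s$ to time $t$. It cannot step back, so it moves straight along $L$, and the sites of $L$ that it visited earlier are all behind it.
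\end{proof}

A growth time is a \emph{turn} if its step is orthogonal to the step at the previous growth time; we also count $t=1$ as a turn. Let $1=t_1<t_2<\cdots$ be the turns and let $\nu_k:=\delta_{t_k}$. Let $\nu_0$ be $\nu_1$ rotated by $\pi/2$. The $k$th \emph{excursion} is the time interval
\[
I_k:=\{t_k,\dots,t_{k+1}-1\}.
\]
During $I_k$ the rectangle grows only in the direction $\nu_k$, and the walker stays on the side with outer normal $\nu_k$. The number $\ell_k$ of sites of this side is therefore constant during $I_k$, and $\ell_k\leq t_k$. From any time of $I_k$, with conditional probability at least $3^{-\ell_k}$, the walk makes $\ell_k$ equal steps orthogonal to $\nu_k$, which forces a turn. So all the $t_k$ are almost surely finite.

\medskip
For $t\in I_k$, let $C_t$ be the corner of $\calR_t$ that is extremal in the directions $\nu_{k-1}$ and $\nu_k$. The walker is at this corner at time $t_k$. With $u_k:=-\nu_{k-1}$, we thus have
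\begin{equation}\label{eq:corner}
\gamma_t=C_t+d_tu_k,\qquad d_t:=(\gamma_t-\gamma_{t_k})\cdot u_k\in\{0,\dots,\ell_k-1\}.
\end{equation}
The excursion ends when the walker runs off one end of its side. Either this is the end from which it started, and $\nu_{k+1}=\nu_{k-1}$, or it is the other one, and $\nu_{k+1}=-\nu_{k-1}$. In the second case we speak of a \emph{crossing}, and we denote this event by $A_k$.

\subsection{The martingale along the sides}
For $t\in I_k$, set
\[
\eta_t:=(2\delta_{t+1}-\delta_t)\cdot u_k,\qquad g_t:=\ind{\delta_t=\nu_k},\qquad p_t:=\ind{\delta_{t+1}=\nu_k}.
\]
Thus $\eta_t$ is the displacement along the side of the site $\gamma_t+\delta_t$ ahead of the walker, $g_t$ indicates that $t$ is a growth time, and $p_t$ indicates that $t+1$ is a growth time other than a turn.

\begin{lemma}\label{lem:mart}
Given $\calF_t$, the allowed values of $\delta_{t+1}$ correspond one-to-one to the values of $\eta_t$ in $\{-2,0,2\}$ if $g_t=1$, and in $\{-1,1\}$ if $g_t=0$. We have
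\begin{equation}\label{eq:moments}
E(\eta_t\given\calF_t)=0,\qquad E(\eta_t^2\given\calF_t)=1+\tfrac53g_t,\qquad E(p_t\given\calF_t)=\tfrac12-\tfrac16g_t.
\end{equation}
Moreover,
\begin{equation}\label{eq:sums}
\Bigl|\sum_{s=t_k}^{t-1}\eta_s-d_t\Bigr|\leq1\quad\text{for }t\in I_k,
\qquad
\sum_{s\in I_k}\eta_s=\begin{cases}\ell_k+1&\text{on }A_k,\\-2&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:rule}. If $g_t=1$, the allowed steps $-u_k,\nu_k,u_k$ give $\eta_t=-2,0,2$. If $g_t=0$, then $\delta_t\cdot u_k=\pm1$, and the allowed steps $\delta_t$ and $\nu_k$ give $\eta_t=\delta_t\cdot u_k$ and $\eta_t=-\delta_t\cdot u_k$. This proves the first claim and~\eqref{eq:moments}.

Since $\delta_{t_k}\perp u_k$, telescoping gives
\[
\sum_{s=t_k}^{t-1}\eta_s=(\gamma_t-\gamma_{t_k})\cdot u_k+\delta_t\cdot u_k,\qquad t_k\leq t\leq t_{k+1}.
\]
For $t\in I_k$, the first term on the right is $d_t$. For $t=t_{k+1}$, the two terms are $\ell_k$ and $1$ on $A_k$, and both are $-1$ otherwise.
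\end{proof}

\section{Crossings and the choice of a corner}
The aim of this section is to show that the walk eventually keeps to one corner, and that turns are rare. Let $K_t$ be the number of turns up to time $t$.

\begin{proposition}\label{prop:cross}
We have $P(A_k)=O(k^{-3/2})$. Almost surely, there are finitely many crossings and $K_t=o(t)$.
\end{proposition}

We need to know that the sides are long. By~\eqref{eq:sums}, a long sequence of excursions makes the martingale move far, whether or not one of them is a crossing. By~\eqref{eq:moments}, it is unlikely to do so unless the rectangle grows a lot.

\begin{lemma}\label{lem:sides}
We have $\ell_k\geq k/2$ for all $k\geq1$, and $P(\ell_k\leq m)\leq512\,m/k^2$ for all integers $k\geq2$, $m\geq1$.
\end{lemma}
\begin{proof}
The side of the $k$th excursion gained one site at each growth time of $I_{k-1},I_{k-3},\dots$, so that
\begin{equation}\label{eq:ell}
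\ell_k=1+\sum_{\substack{1\leq j<k\\ k-j\text{ odd}}}\Bigl(1+\sum_{t\in I_j}p_t\Bigr)\geq\frac k2.
\end{equation}
Let $J:=\setof{j}{k/2\leq j<k,\ k-j\text{ odd}}$, which has at least $k/8$ elements, and let $I:=\bigcup_{j\in J}I_j$. Let $h_t$ be the indicator of the event that $t\in I$ and $\sum_{s\in I,\,s<t}p_s<m$. Then $h_t$ is $\calF_t$-measurable and $\sum_th_tp_t\leq m$. By~\eqref{eq:moments}, $M_t:=\sum_{1\leq s<t}h_s\eta_s$ is a martingale and $E(\eta_s^2\given\calF_s)\leq8E(p_s\given\calF_s)$. Hence
\[
E(M_t^2)=\sum_{s<t}E(h_s\eta_s^2)\leq8\sum_{s<t}E(h_sp_s)\leq8m.
\]

Suppose that $\ell_k\leq m$. By~\eqref{eq:ell}, $h_t=1$ for all $t\in I$, and we can use~\eqref{eq:sums}. If $A_j$ occurs for some $j\in J$, then $M$ increases by $\ell_j+1\geq k/4$ between the times $t_j$ and $t_{j+1}$. If not, then $M_{t_k}=-2|J|\leq-k/4$. In both cases $\sup_t|M_t|\geq k/8$. By the Doob--Kolmogorov inequality, this has probability at most $8m/(k/8)^2$.
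\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Lemma~\ref{lem:sides} with $m=\lceil k^{3/2}\rceil$ gives
\begin{equation}\label{eq:inverse}
E(1/\ell_k)\leq\frac1m+\frac2k\,P(\ell_k\leq m)=O(k^{-3/2}).
\end{equation}
Given $\calF_{t_k}$, the partial sums of $\eta_\cdot$ over $I_k$ form a bounded martingale that starts at $0$ and ends at $\ell_k+1$ or $-2$. By optional stopping,
\[
P(A_k\given\calF_{t_k})=\frac2{\ell_k+3}.
\]
So $P(A_k)=O(k^{-3/2})$, and the Borel--Cantelli lemma applies. By~\eqref{eq:inverse} again, $\sum_k1/t_k\leq\sum_k1/\ell_k<\infty$ almost surely. As $t_k$ is increasing, this implies $k/t_k\to0$, and hence $K_t=o(t)$.
\end{proof}

\section{The Brownian embedding: Proof of Theorem~\ref{thm_main}}\label{sec:limit}
We first build a prudent walk from $B$; the signs $\sigma_1,\sigma_2$ will be used only at the very end. For $t\in I_k$, let $\chi_t:=1$ if $\nu_k$ is horizontal and $\chi_t:=-1$ if it is vertical. Note that $\chi_t$ and $g_t$ are determined by $\gamma_0,\dots,\gamma_t$.

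\medskip
Choose $\gamma_1$ uniformly among the four neighbours of the origin, independently of $(B,\sigma_1,\sigma_2)$, and set $T_1:=0$. Given $\gamma_0,\dots,\gamma_t$ and $T_t$, follow the process $\beta(r):=2B(T_t+r)-2B(T_t)$ up to the time $\rho_t$ defined as follows.
\begin{itemize}
\item If $g_t=0$, stop when $\beta$ hits $\{-1,1\}$.
\item If $g_t=1$, wait until $\beta$ hits $\{-\frac43,\frac43\}$, and stop at its next visit to $\{-2,0,2\}$.
\end{itemize}
Set $T_{t+1}:=T_t+\rho_t$. By Lemma~\ref{lem:mart}, there is exactly one allowed step $\delta_{t+1}$ for which
\begin{equation}\label{eq:embed}
\chi_t\eta_t=2B(T_{t+1})-2B(T_t),
\end{equation}
and we let the walk take this step.

Let $\calG_t\supset\calF_t$ be the $\sigma$-field of $\gamma_1$ and of $B$ up to the stopping time $T_t$. By the strong Markov property, $\beta/2$ is a Brownian motion independent of $\calG_t$. From $\frac43$, the process $\beta$ reaches $2$ before $0$ with probability $\frac23$. By symmetry, $\beta(\rho_t)$ is thus uniform on $\{-1,1\}$ in the first case and on $\{-2,0,2\}$ in the second. So, given $\calG_t$, the next step is uniform among the allowed ones: $\gamma_\cdot$ is a prudent walk, and~\eqref{eq:moments} holds with $\calG_t$ in place of $\calF_t$. Since $|\beta|<2$ before time $\rho_t$, (F2) gives
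\begin{equation}\label{eq:rho}
E(\rho_t\given\calG_t)=\tfrac14E(\eta_t^2\given\calG_t)=\tfrac14+\tfrac5{12}g_t,\qquad E(\rho_t^2)\leq\tfrac53.
\end{equation}

\medskip
Write $\sum^\pm$ for a sum over the times $1\leq s<t$ with $\chi_s=\pm1$, and set
\[
n_t^\pm:=\sum\nolimits^\pm1,\qquad G_t^\pm:=\sum\nolimits^\pm g_s,\qquad T_t^\pm:=\sum\nolimits^\pm\rho_s.
\]
Thus $G_t^+$ and $G_t^-$ count the columns and the rows added to the rectangle before time $t$. The next lemma says that the Brownian clock measures this growth.

\begin{lemma}\label{lem:clock}
Almost surely, $G_t^\pm=T_t^\pm+o(t)$ and $T_t=\frac37t+o(t)$.
\end{lemma}
\begin{proof}
Over an excursion, or an initial part of one, the sums of $g_s$ and of $p_s$ differ by at most $1$. Hence $|G_t^\pm-\sum^\pm p_s|\leq K_t=o(t)$. By (F1), replacing each term of $\sum^\pm p_s$ or of $\sum^\pm\rho_s$ by its conditional expectation given $\calG_s$ changes the sum by $o(t)$. By~\eqref{eq:moments} and~\eqref{eq:rho}, we get
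\[
G_t^\pm=\tfrac12n_t^\pm-\tfrac16G_t^\pm+o(t),\qquad T_t^\pm=\tfrac14n_t^\pm+\tfrac5{12}G_t^\pm+o(t).
\]
The first relation gives $G_t^\pm=\frac37n_t^\pm+o(t)$, and the second then gives $T_t^\pm=\frac37n_t^\pm+o(t)$. Finally, $T_t=T_t^++T_t^-$ and $n_t^++n_t^-=t-1$.
\end{proof}

We now use the finiteness of the number of crossings to read $\chi_t$ from the sign of $B$.

\begin{lemma}\label{lem:sign}
Almost surely, $d_t=o(t)$ and $T_t^\pm=\theta^\pm(T_t)+o(t)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:cross}, \eqref{eq:sums} and~\eqref{eq:embed}, $B(T_{t_{k+1}})-B(T_{t_k})=-\chi_{t_k}$ for all large $k$. These increments alternate between $1$ and $-1$, so that $D:=3+2\sup_k|B(T_{t_k})|$ is finite. The first part of~\eqref{eq:sums}, together with~\eqref{eq:embed} and the bound $|\beta|\leq2$, now gives
\begin{equation}\label{eq:track}
|2B(r)-\chi_sd_s|\leq D\qquad\text{for all }s\geq1\text{ and }r\in[T_s,T_{s+1}].
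\end{equation}
In particular $d_t\leq2|B(T_t)|+D=o(t)$, by (F1) and Lemma~\ref{lem:clock}. Since $d_s\geq0$, \eqref{eq:track} also shows that $B(r)$ has the sign $\chi_s$ whenever $|B(r)|>D$. Therefore
\[
|T_t^\pm-\theta^\pm(T_t)|\leq\int_0^{T_t}\ind{|B(r)|\leq D}\dd r.
\]
To see that this is $o(t)$, let $a$ be a positive integer. As $P(|B(r)|\leq a)\leq a/\sqrt r$, the integral $\int_1^\infty r^{-1}\ind{|B(r)|\leq a}\dd r$ has finite expectation. Almost surely it is finite for every $a$, and then $R^{-1}\int_1^R\ind{|B(r)|\leq a}\dd r\to0$ as $R\to\infty$, by dominated convergence. It remains to take $a\geq D$ and $R=T_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
After the last crossing, $\nu_k$ alternates between two vectors $\sigma_1'\vec e_1$ and $\sigma_2'\vec e_2$, where $\sigma_1',\sigma_2'$ are random signs. From then on, the corner $C_t$ moves by $\sigma_1'\vec e_1$ when a column is added, by $\sigma_2'\vec e_2$ when a row is added, and does not move otherwise. Hence
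\[
C_t=\sigma_1'G_t^+\,\vec e_1+\sigma_2'G_t^-\,\vec e_2+O(1).
\]
The functions $\theta^\pm$ are $1$-Lipschitz, so Lemmas~\ref{lem:clock} and~\ref{lem:sign} give $G_t^\pm=\theta^\pm(\frac37t)+o(t)$. Also, $\|\gamma_t-C_t\|_2=d_t=o(t)$ by~\eqref{eq:corner}. This proves~\eqref{eq:main} with $\sigma_i'$ in place of $\sigma_i$.

Now multiply the $i$th coordinate of $\gamma_\cdot$ by $\sigma_i\sigma_i'$, for $i=1,2$. Since $(\sigma_1,\sigma_2)$ is uniform and independent of $(B,\gamma_\cdot)$, so is $(\sigma_1\sigma_1',\sigma_2\sigma_2')$. The law of the prudent walk is invariant under reflections in the axes. The new path is therefore again a prudent walk, and it satisfies~\eqref{eq:main}.

Finally, a change of variables gives
\[
tZ^{\sigma_1,\sigma_2}_{s/t}=\sigma_1\theta^+(\tfrac37s)\,\vec e_1+\sigma_2\theta^-(\tfrac37s)\,\vec e_2.
\]
If a sequence is $o(s)$, its maximum over $s\leq t$ is $o(t)$. So~\eqref{eq:main} implies~\eqref{eq:BFV}.
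\end{proof}

\section{Concluding remarks}
We end with two comments on the scope of the argument.
\begin{itemize}
\item The coupling is more precise than the theorem requires. By~\eqref{eq:track}, the signed distance $\chi_td_t$ from the walker to its corner stays within a bounded (random) distance of $2B(T_t)$ for all time. The Brownian motion in the limit thus describes the depth of the excursions as well as their durations.
\item The geometry enters through Lemma~\ref{lem:rule}, which holds because a connected planar path meets every row and every column of its bounding rectangle. The analogous property fails in $\bbZ^3$, so the argument does not address the question, raised in~\cite{BFV}, of the behaviour of the kinetic walk in higher dimensions.
\end{itemize}

\end{document}
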